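\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\BV}{\mathrm{BV}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\MMod}{\operatorname{Mod}^{\mathrm{M}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
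\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp duality of moduli in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
We find the optimal constant in the Jones--Lahti duality between the moduli of
connecting curves and of separating sets of finite perimeter, in every complete
doubling space with a $1$-Poincar\'e inequality. The constant does not depend on
the exponent, and it can be any number in $[1,\infty)$. We then show that
the Euclidean identity, with constant one, holds in all of these spaces once
perimeter is replaced by Minkowski measure. Formulated with weighted Minkowski
content, the identity holds in every complete separable metric measure space,
without doubling or a Poincar\'e inequality.
}

\section{Introduction}

Two disjoint subsets $E,F$ of an open set $\Om$ determine a family $\Gamma$ of
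curves running from $E$ to $F$ in $\Om$, and a family $\Sigma$ of surfaces that
these curves have to cross. Let $1<p<\infty$ and $q=p/(p-1)$. In $\R^n$, the work
of Gehring \cite{G} and Ziemer \cite{Z,Z2} gives the identity
\begin{equation}\label{eq:Ziemer}
\Mod_q(\Sigma)^{\frac1q}\Mod_p(\Gamma)^{\frac1p}=1,
\end{equation}
and a weighted version is due to Aikawa and Ohtsuka \cite{AO}. In products of
this kind we read $0\cdot\infty$ as $1$. The definitions are collected in
Section \ref{sec:def}.

Call a complete metric space with a doubling measure and a $1$-Poincar\'e
inequality a \emph{PI space}. In such a space, Jones and Lahti \cite{JL} took the
surfaces to be a family $\mathcal L$ of perimeter measures, and showed that the
product in \eqref{eq:Ziemer} lies between $1$ and an unspecified constant
$C(p,X)$. Lohvansuu and Rajala \cite{LR} used the codimension one Hausdorff
measure instead, and bounded the product above and below in terms of the doubling
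and Poincar\'e constants. They also showed that a $(1+\eps)$-Poincar\'e
inequality is not enough for the upper bound. Later, Eriksson-Bique and
Poggi-Corradini \cite{EP1} found the sharp \emph{lower} bound for Hausdorff
measures in compact spaces. To our knowledge, neither a sharp upper bound nor an
identity has been available for general PI spaces.

Our first result identifies the best constant in the theorem of Jones and Lahti.
Let $\Lambda(X)$ be the least number such that
\begin{equation}\label{eq:Lambda}
\Lip u\,d\mu\le \Lambda(X)\,d\Vert Du\Vert
\qquad\text{for all Lipschitz functions }u\text{ on }X,
\end{equation}
where $\Lip u$ is the pointwise Lipschitz constant and $\Vert Du\Vert$ is the
variation measure. This number is finite in a PI space, and it does not involve $p$.

\begin{theorem}\label{thm:A}
Let $X$ be a PI space and let $1<p<\infty$. Then
\[
1\le \Mod_q(\mathcal L)^{\frac1q}\Mod_p(\Gamma)^{\frac1p}\le\Lambda(X).
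\]
For every such $X$ and every $p$, the constant $\Lambda(X)$ is optimal.
\end{theorem}

The precise statement is Theorem \ref{thm:A in text}. The lower bound is that of
\cite{JL}. The upper bound and its optimality are proved here, without the
capacitary assumption on $E$ and $F$ made in \cite{JL}. It follows that
\eqref{eq:Ziemer} holds for perimeter exactly when $\Lambda(X)=1$, which is the
case for example in Carnot groups and in $\mathrm{RCD}(0,N)$ spaces. On the other
hand, an example of Hakkarainen, Kinnunen, Lahti and Lehtel\"a \cite{HKLL} shows
that every value $\Lambda(X)\in[1,\infty)$ occurs. The identity can even fail for
the Hausdorff measure of a biLipschitz copy of the plane; see
Remark \ref{rem:examples}.

The reason for the failure is that perimeter is defined by relaxation, which lets
a surface move into a small set where area is cheap. Consider instead the measures
$r^{-1}\mu$ restricted to the shells $\{0<\dist(\cdot,U)<r\}$ around a separating
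set $U$. We call their weak* limits as $r\to0$ \emph{Minkowski measures}, and we
denote the family of all of them by $\mathcal M$. For this family there is no
loss at all.

\begin{theorem}\label{thm:B}
Let $X$ be a PI space and let $1<p<\infty$. For every open set $\Om\subset X$ and
all disjoint relatively closed sets $E,F\subset\Om$,
\[
\Mod_q(\mathcal M)^{\frac1q}\Mod_p(\Gamma)^{\frac1p}=1.
\]
\end{theorem}

As in \cite{LR}, a $(1+\eps)$-Poincar\'e inequality would not suffice here; see
Remark \ref{rem:PI needed}. However, the assumptions on the space disappear if the
test function $\rho$ is integrated over the shell \emph{before} letting $r\to0$.
That is, we call $\rho$ admissible for the family $\mathcal S$ of separating sets
if each of them has $\rho$-weighted Minkowski content at least one. Let
$\MMod_q(\mathcal S)$ be the resulting modulus.

\begin{theorem}\label{thm:C}
Let $X$ be a complete separable metric space with a Borel measure that is positive
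and finite on balls, and let $1<p<\infty$. For every open set $\Om\subset X$ and
all disjoint relatively closed sets $E,F\subset\Om$,
\[
\MMod_q(\mathcal S)^{\frac1q}\Mod_p(\Gamma)^{\frac1p}=1.
\]
\end{theorem}

In Theorems \ref{thm:B} and \ref{thm:C} the set $\Om$ may be unbounded, the
distance between $E$ and $F$ may be zero, and the moduli may be zero or infinite.

The upper bounds in \cite{JL,LR} come from covering a curve by balls and applying
the relative isoperimetric inequality, which loses a constant. We use convex
duality instead, in the spirit of Ambrosio, Di Marino and Savar\'e \cite{ADS} and
of blocking duality on graphs \cite{ACFP}. In Theorem \ref{thm:B} the Poincar\'e
inequality is needed only for error terms, which vanish in the limit. Our lower
bounds follow the usual coarea argument. They rely on a variant of the coarea
inequality for Minkowski content of Ambrosio, Di Marino and Gigli \cite{ADG}, and
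on approximation results from \cite{AGS,EP2}. Weighted Minkowski contents of
separating sets were used earlier by Caputo and Cavallucci \cite{CC}, in order to
characterize the Poincar\'e inequality.

\section{Notation and definitions}\label{sec:def}

We follow the notation of \cite{JL}; the books \cite{BB,HKST} contain the basic
theory. Balls $B(x,r)$ are open, and $aB(x,r):=B(x,ar)$. The notation
$V\Subset\Om$ means that $V$ is open and $\overline V$ is a compact subset of
$\Om$. We write $\Vert\cdot\Vert_s$ for the norm of $L^s(\mu)$, with functions
extended by zero outside their domain, and
\[
\Lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},
\]
which is understood to be zero at isolated points.

\begin{defn}
Let $1<s<\infty$ and let $\Sigma$ be a family of Borel measures. A Borel function
$\rho\ge0$ is \emph{admissible} for $\Sigma$ if $\int\rho\,d\sigma\ge1$ for all
$\sigma\in\Sigma$, and $\Mod_s(\Sigma)$ is the infimum of $\int\rho^s\,d\mu$ over
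such functions. For a family of curves, the measures are the arc-length measures
of its rectifiable members.
\end{defn}

If $H\in L^s(\mu)$ is a nonnegative Borel function, the measures with
$\int H\,d\sigma=\infty$ form a family of zero modulus. A function that is
admissible outside a family of zero modulus is \emph{weakly admissible}. Allowing
such functions does not change the modulus \cite{F}.

\begin{defn}
A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in $\Om$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in $\Om$
with end points $x,y$. It is a \emph{$p$-weak upper gradient} if this holds for
$p$-almost every curve, that is, outside a family of zero $p$-modulus. The space
$N^{1,p}(\Om)$ consists of the functions $u\in L^p(\Om)$ having an upper gradient
in $L^p(\Om)$. The minimal $p$-weak upper gradient is denoted by $g_u$, and
$\Vert u\Vert_{N^{1,p}}:=\Vert u\Vert_p+\Vert g_u\Vert_p$. The capacity
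$\capa_p(A)$ is the infimum of $\Vert u\Vert_{N^{1,p}(X)}$ over functions with
$u\ge1$ in $A$.
\end{defn}

\begin{defn}
The space $X$ is a \emph{PI space} if there are constants $C_d,C_P,\lambda\ge1$
such that for every ball $B=B(x,r)$ we have $\mu(2B)\le C_d\mu(B)$ and
\[
\int_B|u-u_B|\,d\mu\le C_Pr\int_{\lambda B}g\,d\mu
\]
whenever $g$ is an upper gradient of $u\in L^1_{\loc}(X)$. Here $u_B$ is the mean
of $u$ over $B$.
\end{defn}

A PI space is proper, and its Hardy--Littlewood maximal operator $M$ is bounded on
$L^s(\mu)$ for $1<s<\infty$. The next two definitions are used only in PI spaces.

\begin{defn}
The \emph{total variation} of $u\in L^1_{\loc}(\Om)$ in an open set $W\subset\Om$ is
\[
\Vert Du\Vert(W):=\inf\Big\{\liminf_{n\to\infty}\int_W\Lip u_n\,d\mu:\
u_n\in\liploc(W),\ u_n\to u\text{ in }L^1_{\loc}(W)\Big\}.
\]
We write $u\in\BV_{\loc}(\Om)$ if this is finite for all $W\Subset\Om$. The
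\emph{perimeter} of a measurable set $U$ is $P(U,\cdot):=\Vert D\chi_U\Vert$.
\end{defn}

Using upper gradients in place of $\Lip u_n$ gives the same quantity \cite{AD}.

\begin{defn}
Let $\Om$ be open and let $E,F\subset X$ be disjoint. Then $\Gamma(E,F;\Om)$ is
the family of curves in $\Om$ from $E\cap\Om$ to $F\cap\Om$, and
\begin{align*}
\mathcal L^*(E,F;\Om)&:=\{P(U,\Om\cap\cdot):\ E\cap\Om\subset\inte U,\
F\cap\Om\subset\ext U\},\\
\mathcal L(E,F;\Om)&:=\{P(U,\Om\cap\cdot):\ b_pE\cap\Om\subset\inte U,\
b_pF\cap\Om\subset\ext U\},
\end{align*}
where $U$ ranges over the measurable sets. Here $b_pE\subset\overline E$ is the set
of points $x$ at which $E$ is not $p$-thin, that is, at which
\[
\int_0^1\Big(\frac{\rcapa_p(E\cap B(x,t),B(x,2t))}
{\rcapa_p(B(x,t),B(x,2t))}\Big)^{\frac1{p-1}}\frac{dt}t=\infty,
\]
with $\rcapa_p$ the variational capacity.
\end{defn}

The families $\mathcal L$ and $\mathcal L^*$ are those of \cite{JL}. The families
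in Theorems \ref{thm:B} and \ref{thm:C} are defined as follows.

\begin{defn}
A \emph{condenser} $(E,F;\Om)$ consists of an open set $\Om$ and two disjoint
relatively closed subsets $E,F$ of $\Om$. Let $\mathcal S(E,F;\Om)$ be the family
of relatively closed sets $U\subset\Om$ with $E\subset\inte U$ and
$F\cap U=\emptyset$. For such a set $U$ and $r>0$, put
\[
S_r(U):=\{x\in\Om:\ 0<\dist(x,U)<r\},\qquad m_{U,r}:=r^{-1}\mu|_{S_r(U)}.
\]
The \emph{Minkowski content} of $U$ with Borel weight $\rho\ge0$ is
\[
\mathcal A_\rho(U):=\sup_{K\subset\Om\text{ compact}}\ \liminf_{r\to0^+}
\int_K\rho\,dm_{U,r},
\]
and $\overline{\mathcal A}_\rho(U)$ is defined in the same way with $\limsup$. We set
\[
\MMod_q(\mathcal S):=\inf\Big\{\int_\Om\rho^q\,d\mu:\
\mathcal A_\rho(U)\ge1\text{ for all }U\in\mathcal S\Big\}.
\]
When $X$ is proper, a Radon measure $\sigma$ on $\Om$ is a \emph{Minkowski measure}
of $U$ if there are $r_k\to0$ such that
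$\int\phi\,dm_{U,r_k}\to\int\phi\,d\sigma$ for all $\phi\in C_c(\Om)$. The family
of all Minkowski measures of sets $U\in\mathcal S(E,F;\Om)$ is denoted by
$\mathcal M(E,F;\Om)$.
\end{defn}

We omit the arguments $(E,F;\Om)$ when they are clear.

\medskip
\noindent{\bf Standing assumptions:} The metric space $(X,d)$ is complete and
separable and has at least two points, $\mu$ is a Borel measure that is positive
and finite on balls, $1<p<\infty$, and $q=p/(p-1)$. We assume that $X$ is a PI
space only where we say so. In that case $C$ denotes constants that depend only on
$C_d$, $C_P$ and $\lambda$.

\section{Background results}

We begin with results that hold in all spaces. The first is due to Ziemer
\cite{Z2}; see also \cite[Lemma 3.2]{JL}.

\begin{lemma}\label{lem:increasing}
If $1<s<\infty$ and $\Sigma_1\subset\Sigma_2\subset\dots$ are families of
measures, then $\Mod_s(\bigcup_j\Sigma_j)=\lim_j\Mod_s(\Sigma_j)$.
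\end{lemma}

Part (a) of the next theorem is due to Eriksson-Bique and Poggi-Corradini
\cite{EP2}, and part (b) to Ambrosio, Gigli and Savar\'e \cite{AGS}.

\begin{theorem}\label{thm:Sobolev}
Let $v\in N^{1,p}(X)$.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is an open set $O$ with $\capa_p(O)<\delta$
such that $v|_{X\setminus O}$ is continuous.
\item[(b)] There are Lipschitz functions $v_n$ with $v_n\to v$ and
$\Lip v_n\to g_v$ in $L^p(X)$.
\end{itemize}
\end{theorem}

When $\dist(E,F)>0$, a version of the following lemma with upper gradients is
proved in \cite{EP2}. We need pointwise Lipschitz constants and arbitrary
condensers.

\begin{lemma}\label{lem:potential}
Let $(E,F;\Om)$ be a condenser with $\Mod_p(\Gamma)<\infty$, and let $\eps>0$.
Then there is a locally Lipschitz function $u\colon\Om\to[0,1]$ with $u=1$ in $E$,
$u=0$ in $F$, and $\Vert\Lip u\Vert_p\le\Mod_p(\Gamma)^{1/p}+3\eps$.
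\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem there is a lower semicontinuous admissible
function $g$ with $\Vert g\Vert_p\le\Mod_p(\Gamma)^{1/p}+\eps$. Let
$v(x):=\min\{1,\inf_\gamma\int_\gamma g\,ds\}$, the infimum being over the
rectifiable curves in $\Om$ from $F$ to $x$. Then $v=1$ in $E$, $v=0$ in $F$, and
$g$ is an upper gradient of $v$ in $\Om$. As in \cite{JJRRS}, $v$ is measurable:
for $t\le 1$, the set $\{v<t\}$ is the image of a Borel subset of $C([0,1],X)$
under the end point map, and so it is analytic.

We will use the following gluing procedure twice. Cover $\Om$ by countably many
balls $B_i$ with $3B_i\subset\Om$. Take Lipschitz functions
$\psi_i\colon X\to[0,1]$ with $\psi_i=1$ in $B_i$ and $\supp\psi_i\subset2B_i$.
Then $\phi_i:=\psi_i\prod_{j<i}(1-\psi_j)$ is $L_i$-Lipschitz for some $L_i$, and
the $\phi_i$ form a locally finite partition of unity in $\Om$. Given
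$v_i\in N^{1,p}(2B_i)$ with $p$-weak upper gradients $g_i$, put
$w:=\sum_i\phi_iv_i$. For $y$ near $x$ we have
\[
w(y)-w(x)=\sum_i\phi_i(y)(v_i(y)-v_i(x))
+\sum_i(\phi_i(y)-\phi_i(x))(v_i(x)-v(x)).
\]
Thus $G:=\sum_i(\phi_ig_i+L_i|v_i-v|\chi_{2B_i})$ is a $p$-weak upper gradient of
$w$. If the $v_i$ are Lipschitz and $g_i=\Lip v_i$, then also $\Lip w\le G$.
Moreover,
\begin{equation}\label{eq:gluing}
\Vert G\Vert_p\le\Vert g\Vert_p+\sum_i\Big(\Vert(g_i-g)_+\Vert_{L^p(2B_i)}
+L_i\Vert v_i-v\Vert_{L^p(2B_i)}\Big).
\end{equation}
Note that Theorem \ref{thm:Sobolev} can be applied on $2B_i$, after multiplying by
a Lipschitz cutoff function supported in $3B_i$.

First choose the cover so that no $2B_i$ meets both $E$ and $F$. If $2B_i$ meets
neither, let $v_i:=v$ and $g_i:=g$. Suppose that it meets $F$. Given $\delta>0$,
Theorem \ref{thm:Sobolev}(a) provides an open set $O$ such that
$v|_{2B_i\setminus O}$ is continuous, and a function $0\le\zeta\le1$ with
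$\zeta=1$ in $O$ and $\Vert\zeta\Vert_{N^{1,p}(X)}<\delta$. The function
$v_i:=(v-\delta-\zeta)_+$ vanishes in the open set
$2B_i\cap(\{v<\delta\}\cup O)$, which contains $F\cap2B_i$. Also
$|v_i-v|\le\delta+\zeta$, and we can take $g_i:=g+g_\zeta$. If $2B_i$ meets $E$,
we treat $1-v$ in the same way. With $\delta=\delta_i$ small enough, the sum in
\eqref{eq:gluing} is less than $\eps$. The resulting $w$ equals $1$ in a
neighborhood of $E$ and $0$ in a neighborhood of $F$.

Now repeat the procedure with $(w,G)$ in place of $(v,g)$, choosing the new cover
so that $w$ is constant in each $2B_i$ that meets $E\cup F$. For these balls let
$v_i:=w$. For the others, take Lipschitz functions $v_i$ from
Theorem \ref{thm:Sobolev}(b), so that the sum in \eqref{eq:gluing} is again less
than $\eps$. Truncating the resulting function at $0$ and $1$ gives $u$.
\end{proof}

The next lemma supplies the test function for both Theorem \ref{thm:B} and
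Theorem \ref{thm:C}. The way of gaining compactness is borrowed from the ``good
functions'' of \cite{EP2}. We denote by $\Gamma_K$ the family of those curves of
$\Gamma$ that lie in $K$.

\begin{lemma}\label{lem:dual}
Let $(E,F;\Om)$ be a condenser and let $0<m<\Mod_p(\Gamma)^{1/p}$. Then there are
a compact set $K\subset\Om$ and a Borel function $h\ge0$, vanishing outside $K$,
such that $\Vert h\Vert_q\le1/m$ and
\[
\int_Khg\,d\mu\ge1\qquad\text{whenever }g\in L^p(K)
\text{ is admissible for }\Gamma_K.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and choose compact sets $Z_n\subset B(x_0,n)$ with
$\mu(B(x_0,n)\setminus Z_n)\le2^{-np}$. Then
$H:=\sum_nn\chi_{B(x_0,n)\setminus Z_n}\in L^p(X)$. Let $K_j$ be the set of points
$x$ with
\[
d(x,x_0)\le j,\qquad\dist(x,X\setminus\Om)\ge1/j,\qquad
\dist(x,Z_n)\le j/n\ \text{ for all }n>j^2.
\]
These subsets of $\Om$ increase with $j$. They are closed and totally bounded,
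hence compact.

Let $\gamma\in\Gamma$ be rectifiable with $\int_\gamma H\,ds<\infty$. For large
$j$, the curve lies in $B(x_0,j)$, has distance at least $1/j$ from
$X\setminus\Om$, has length at least $1/j$, and satisfies $\int_\gamma H\,ds\le j$.
For $n>j^2$ its length outside $Z_n$ is then at most $j/n<1/j$, so each of its
points is within distance $j/n$ of $Z_n$. Thus $p$-almost every curve of $\Gamma$
lies in some $K_j$. By Lemma \ref{lem:increasing}, $\Mod_p(\Gamma_K)>m^p$ for some
$K=K_j$.

The functions in $L^p(K)$ that are admissible for $\Gamma_K$ form a convex set,
which is nonempty because $\dist(E\cap K,F\cap K)>0$. This set does not meet the
ball of radius $m$ centered at the origin. The Hahn--Banach theorem gives
$h_0\in L^q(K)$ with $\Vert h_0\Vert_q=1/m$ and $\int_Kh_0g\,d\mu\ge1$ for all
such $g$. Take $h:=(h_0)_+$.
\end{proof}

We turn to PI spaces, where we will use the following known results.

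\begin{theorem}\label{thm:PI facts}
Let $X$ be a PI space and let $\Om\subset X$ be open.
\begin{itemize}
\item[(a)] \textup{(\cite{Ch}, \cite[Chapter 5]{BB})} If $u$ is locally Lipschitz,
then $g_u=\Lip u$ a.e. Lipschitz functions are dense in $N^{1,p}(X)$.
Consequently $d\Vert Du\Vert\le g_u\,d\mu$ for $u\in N^{1,p}_{\loc}(\Om)$.
\item[(b)] \textup{(\cite{M})} For open $W$, the functional
$u\mapsto\Vert Du\Vert(W)$ is subadditive, homogeneous, and lower semicontinuous
in $L^1_{\loc}(W)$. If $u\in\BV_{\loc}(\Om)$, then $\Vert Du\Vert$ extends to a
Radon measure on $\Om$, and for Borel functions $\rho\ge0$,
\[
\int_\Om\rho\,d\Vert Du\Vert=\int_\R\int_\Om\rho\,dP(\{u>t\},\cdot)\,dt.
\]
\item[(c)] \textup{(\cite[Theorem 5.4]{A})} If $\chi_U\in\BV_{\loc}(\Om)$, then
\[
\liminf_{r\to0^+}\frac{rP(U,B(x,r))}{\mu(B(x,r))}>0
\qquad\text{for }P(U,\cdot)\text{-a.e. }x\in\Om.
\]
\item[(d)] \textup{(Choquet property, \cite{BBL})} For every $E\subset X$ and
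$\eps>0$ there is an open set $G\supset X\setminus b_pE$ with
$\capa_p(E\cap G)<\eps$.
\end{itemize}
\end{theorem}

Part (c) is stated in \cite{A} for sets of finite perimeter in $X$. The local
version follows by intersecting $U$ with suitable balls.

For a Radon measure $\nu$ and $s>0$, put
$T_s\nu(x):=\nu(B(x,s))/\mu(B(x,s))$. Since $\mu(B(y,s))\le C_d\mu(B(x,s))$
whenever $d(x,y)<s$, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\int\phi\,T_s\nu\,d\mu\le C_d\int\phi_{B(y,s)}\,d\nu(y)\le C_d\int M\phi\,d\nu
\qquad\text{for }\phi\ge0.
\end{equation}
Finally we record the standard properties of discrete convolutions.

\begin{lemma}\label{lem:convolution}
Let $X$ be a PI space and put $\tau:=4\lambda+1$. Let $V\Subset\Om$,
$u\in\BV_{\loc}(\Om)$, and $0<\tau r<\dist(V,X\setminus\Om)$. Then there is
$u_r\in\liploc(V)$ with the following properties.
\begin{itemize}
\item[(a)] For $x\in V$, the value $u_r(x)$ is a convex combination of means of $u$
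over balls contained in $B(x,\tau r)$.
\item[(b)] $\Lip u_r\le C\,T_{\tau r}\Vert Du\Vert$ in $V$.
\item[(c)] If $\phi\ge0$ is a bounded Borel function vanishing outside $V$, then
\[
\int_V\phi|u_r-u|\,d\mu\le Cr\int_\Om\Big(\sup_{B(y,\tau r)}\phi\Big)
\,d\Vert Du\Vert(y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_i$ be the balls of radius $r$ centered at the points of a maximal
$r$-separated subset of $X$. Let $(\phi_i)$ be a partition of unity by
$C/r$-Lipschitz functions vanishing outside $2B_i$, and put
$u_r:=\sum_iu_{B_i}\phi_i$ in $V$. Then (a) is clear. Suppose that $B_j$ meets $V$.
If $2B_i$ meets $B_j$, then $B_i\subset4B_j$. The Poincar\'e inequality passes to
$\BV$ functions by approximation, and so
\[
|u_{B_i}-u_{B_j}|\le Cr\frac{\Vert Du\Vert(4\lambda B_j)}{\mu(B_j)}.
\]
As $u_r-u_{B_j}=\sum_i(u_{B_i}-u_{B_j})\phi_i$, we get (b) in $B_j\cap V$, and also
$\int_{B_j\cap V}|u_r-u|\,d\mu\le Cr\Vert Du\Vert(4\lambda B_j)$. Now (c) follows by
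summing over $j$, because the balls $4\lambda B_j$ have bounded overlap and
$B_j\subset B(y,\tau r)$ for $y\in4\lambda B_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

In this section $X$ is a PI space and $\Lambda:=\Lambda(X)$ is given by
\eqref{eq:Lambda}. Note that $\Lambda\ge1$, since
$d\Vert Du\Vert\le\Lip u\,d\mu$. We first extend \eqref{eq:Lambda} to functions
that are not Lipschitz. With an unspecified constant, this is essentially contained
in \cite{HKLL}.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda\le C$. Let $V$ be open, and let $u\in\BV_{\loc}(V)$ be bounded,
with $d\Vert Du\Vert=a\,d\mu$ for some $a\in L^p(V)$. Then in each $W\Subset V$ the
function $u$ has a representative in $N^{1,p}(W)$, and $g_u\le\Lambda a$ a.e.\ in $W$.
\end{lemma}

\begin{proof}
Take $W\Subset W'\Subset V$. By Lemma \ref{lem:convolution}(a) and (c), $u_r\to u$
in $L^p(W')$ as $r\to0$. By (b), $CT_{\tau r}(a\mu)$ is an upper gradient of $u_r$
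in $W'$. These functions converge to $Ca$ in $L^p(W')$, by Lebesgue's
differentiation theorem and the boundedness of $M$. Hence $u$ has a representative
in $N^{1,p}(W')$ with $g_u\le Ca$; see \cite[Proposition 2.3]{BB}. Applied to
Lipschitz functions, this gives $\Lambda\le C$.

Next take Lipschitz functions $v_n$ on $X$ with $v_n\to u$ in $N^{1,p}(W)$. In $W$
we have $d\Vert Dv_n\Vert\le(a+g_{v_n-u})\,d\mu$, and so by \eqref{eq:Lambda},
\[
g_u\le g_{v_n}+g_{v_n-u}\le\Lambda a+(\Lambda+1)g_{v_n-u}\qquad\text{a.e.}
\]
Let $n\to\infty$.
\end{proof}

The upper bound is a consequence of the minimax theorem.

\begin{proposition}\label{prop:perimeter upper}
For every condenser $(E,F;\Om)$,
\[
\Mod_q(\mathcal L^*)^{\frac1q}\le\Lambda\Mod_p(\Gamma)^{-\frac1p}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Mod_p(\Gamma)>0$. Fix $0<m<\Mod_p(\Gamma)^{1/p}$. By
Lemma \ref{lem:increasing} there is $W\Subset\Om$ with
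$\Mod_p(\Gamma(E,F;W))>m^p$. Choose $V$ with $W\Subset V\Subset\Om$. For $j\in\N$,
let $\mathcal K_j$ be the set of functions $u\in L^2(V)$ such that $0\le u\le1$,
$\Vert Du\Vert(V)\le j$, and
\[
u=1\text{ a.e.\ where }\dist(\cdot,E\cap\overline W)<1/j,\qquad
u=0\text{ a.e.\ where }\dist(\cdot,F\cap\overline W)<1/j.
\]
Let $\mathcal L_j$ consist of the measures $P(U,\Om\cap\cdot)\in\mathcal L^*$ with
$\chi_U|_V\in\mathcal K_j$. These families increase with $j$. Since
$E\cap\overline W$ and $F\cap\overline W$ are compact, their union contains all
members of $\mathcal L^*$ except those with $P(U,V)=\infty$, and the latter have
zero modulus. By Lemma \ref{lem:increasing}, it is therefore enough to prove that
$\Mod_q(\mathcal L_j)^{1/q}\le\Lambda/m$ for each $j$ with
$\mathcal K_j\ne\emptyset$.

The set $\mathcal K_j$ is convex, closed and bounded in $L^2(V)$, hence weakly
compact. Let $\mathcal D$ be the convex set of nonnegative $\rho\in C_c(V)$ with
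$\Vert\rho\Vert_q\le1$, and define
\[
\Phi(u,\rho):=\int_V\rho\,d\Vert Du\Vert=\int_0^\infty\Vert Du\Vert(\{\rho>t\})\,dt,
\qquad u\in\mathcal K_j,\ \rho\in\mathcal D.
\]
This function is finite and affine in $\rho$. By Theorem \ref{thm:PI facts}(b) and
Fatou's lemma, it is convex and lower semicontinuous in $u$, and so it is also
weakly lower semicontinuous. Fan's minimax theorem \cite{Fan} thus gives
\begin{equation}\label{eq:minimax}
\sup_{\rho\in\mathcal D}\min_{u\in\mathcal K_j}\Phi(u,\rho)
=\min_{u\in\mathcal K_j}\sup_{\rho\in\mathcal D}\Phi(u,\rho).
\end{equation}

We claim that the right-hand side exceeds $m/\Lambda$. Suppose that
$u\in\mathcal K_j$ and $\sup_\rho\Phi(u,\rho)<\infty$. By the Riesz representation
theorem, $d\Vert Du\Vert=a\,d\mu$, and the supremum equals $\Vert a\Vert_p$. By
Lemma \ref{lem:Lambda}, $\Lambda a$ is a $p$-weak upper gradient in $W$ of a
representative of $u$. Along $p$-almost every curve this representative is
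continuous, and $p$-almost every curve has zero length in a given $\mu$-null set.
So for $p$-almost every curve in $\Gamma(E,F;W)$, the representative equals $1$ at
the initial point and $0$ at the final point. Thus $\Lambda a$ is weakly admissible
for $\Gamma(E,F;W)$, whence $\Lambda\Vert a\Vert_p>m$. This proves the claim.

By \eqref{eq:minimax} there is $\rho\in\mathcal D$ with $\Phi(u,\rho)\ge m/\Lambda$
for all $u\in\mathcal K_j$. In particular $\Lambda\rho/m$ is admissible for
$\mathcal L_j$, as required.
\end{proof}

To prove optimality, we cut a Lipschitz function into thin layers and apply the
duality inequality to each layer.

\begin{proposition}\label{prop:optimal}
Suppose that for some $p$ and some $0<C_0<\infty$, we have
$\Mod_q(\mathcal L^*)^{1/q}\le C_0\Mod_p(\Gamma)^{-1/p}$ whenever $\Om$ is a
bounded open set and $E,F\subset\Om$ are disjoint nonempty compact sets. Then
$C_0\ge\Lambda$.
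\end{proposition}

\begin{proof}
Let $u$ be Lipschitz and write $d\Vert Du\Vert=a\,d\mu$. Fix a bounded open set
$\Om$, a set $W\Subset\Om$, and $\delta>0$. After adding a constant, we have
$0\le u<N\delta$ in $\Om$ for some $N\in\N$. For $k=0,\dots,N-1$ put
\begin{gather*}
E_k:=\overline W\cap\{u\ge(k+1)\delta\},\qquad
F_k:=\overline W\cap\{u\le k\delta\},\\
D_k:=\Om\cap\{k\delta<u<(k+1)\delta\}.
\end{gather*}
For $k\delta<t<(k+1)\delta$, the measure $P(\{u>t\},\Om\cap\cdot)$ belongs to
$\mathcal L^*(E_k,F_k;\Om)$ and is concentrated on $\Om\cap\{u=t\}\subset D_k$. If
$\rho$ is admissible for this family, the coarea formula gives
\[
\delta\le\int_{D_k}\rho a\,d\mu\le\Vert\rho\Vert_q\Vert a\Vert_{L^p(D_k)}.
\]
By the assumption, it follows that
$\Mod_p(\Gamma(E_k,F_k;\Om))\le C_0^p\delta^{-p}\int_{D_k}a^p\,d\mu$; this is
trivial if $E_k$ or $F_k$ is empty. Lemma \ref{lem:potential} now provides locally
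Lipschitz functions $u_k\colon\Om\to[0,1]$ with $u_k=1$ in $E_k$, $u_k=0$ in
$F_k$, and
\[
\int_\Om g_{u_k}^p\,d\mu\le C_0^p\delta^{-p}\int_{D_k}a^p\,d\mu+\frac1N.
\]
The function $w_\delta:=\delta\sum_ku_k$ satisfies $|w_\delta-u|\le\delta$ in $W$.
We have $g_{u_k}=0$ a.e.\ in $W\setminus D_k\subset E_k\cup F_k$, and the sets
$D_k$ are disjoint. Therefore
\[
\int_Wg_{w_\delta}^p\,d\mu\le\delta^p\sum_k\int_\Om g_{u_k}^p\,d\mu
\le C_0^p\int_\Om a^p\,d\mu+\delta^p.
\]
Let $\delta\to0$, use the lower semicontinuity of the $p$-energy, and then let $W$
increase to $\Om$. We get $\int_\Om g_u^p\,d\mu\le C_0^p\int_\Om a^p\,d\mu$. Since
$\Om$ was an arbitrary bounded open set, $\Lip u=g_u\le C_0a$ a.e.
\end{proof}

We can now state Theorem \ref{thm:A} precisely.

\begin{theorem}\label{thm:A in text}
Let $\Om\subset X$ be nonempty, open and bounded, and let $E,F\subset X$ have
disjoint closures. Then
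\[
\Mod_p(\Gamma)^{-\frac1p}\le\Mod_q(\mathcal L)^{\frac1q}
\le\Lambda(X)\Mod_p(\Gamma)^{-\frac1p}.
\]
For no value of $p$ can $\Lambda(X)$ be replaced by a smaller constant, even if $E$
and $F$ are required to be compact subsets of $\Om$.
\end{theorem}

\begin{proof}
The first inequality is \cite[Proposition 4.2]{JL}. For the second,
Theorem \ref{thm:PI facts}(d) gives decreasing open sets
$G_i\supset X\setminus b_pE$ with $\capa_p(E\cap G_i)\to0$. The sets
$E_i:=\Om\setminus G_i\subset b_pE$ are relatively closed and increasing, and
$(E\cap\Om)\setminus\bigcup_iE_i$ has zero capacity. Define $F_i\subset b_pF$ in
the same way. Then $(E_i,F_i;\Om)$ is a condenser, and
$\mathcal L\subset\mathcal L^*(E_i,F_i;\Om)$. By
Proposition \ref{prop:perimeter upper},
\[
\Mod_q(\mathcal L)^{\frac1q}\le\Lambda\Mod_p(\Gamma(E_i,F_i;\Om))^{-\frac1p}.
\]
The nonconstant curves meeting a set of zero capacity have zero $p$-modulus
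\cite[Proposition 1.48]{BB}. Hence Lemma \ref{lem:increasing} gives
$\Mod_p(\Gamma)\le\lim_i\Mod_p(\Gamma(E_i,F_i;\Om))$, and the second inequality
follows.

If $E$ and $F$ are compact, then $b_pE\subset E$ and $b_pF\subset F$, so that
$\mathcal L^*\subset\mathcal L$. The last claim thus follows from
Proposition \ref{prop:optimal}.
\end{proof}

\begin{remark}\label{rem:examples}
(a) We have $\Lambda(X)=1$ when $\int_W\Lip u\,d\mu$ is lower semicontinuous under
$L^1_{\loc}(W)$-convergence of locally Lipschitz functions, for all open $W$. In
Riemannian manifolds and Carnot groups this follows by integration by parts. By
Gigli and Han \cite[Remark 3.5]{GH}, also $\Lambda(X)=1$ for every PI space that
is an $\mathrm{RCD}(K,\infty)$ space.

(b) The following is a version of \cite[Example 4.8]{HKLL}. Let $Z\subset\R$ be a
closed nowhere dense set of positive measure, and let $\theta\ge1$. Equip $\R^n$
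with $d\mu=w\,dx$, where $w=\theta$ on $Z\times\R^{n-1}$ and $w=1$ elsewhere. This
is an Ahlfors regular PI space. As $1\le w\le\theta$, we have $\Lambda\le\theta$.
The function $u(x)=x_1$ is a uniform limit of nondecreasing Lipschitz functions of
$x_1$ that are locally constant in a neighborhood of $Z$. Hence
$d\Vert Du\Vert\le dx$, whereas $\Lip u\,d\mu=w\,dx$. Thus $\Lambda=\theta$.

(c) With the same $Z$, let $\kappa(x):=\int_0^x\chi_Z\,dt$, and equip $\R^2$ with
the metric
\[
d((x,y),(x',y')):=\max\Big\{|x-x'|,\sqrt{(\kappa(x)-\kappa(x'))^2+(y-y')^2}\Big\},
\]
which is biLipschitz equivalent to the Euclidean one. Infinitesimally, $d$ is given
by the Euclidean norm at almost every point of $Z\times\R$, and by the maximum norm
outside this set. By Kirchheim's area formula \cite{K}, the Hausdorff measure
$\mu:=\mathcal H^2_d$ has density $1$ and $\pi/4$, respectively, with respect to
Lebesgue measure. A function of $x$ alone has the same pointwise Lipschitz constant
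in both metrics. The argument in (b) therefore gives $\Lambda\ge4/\pi$.
\end{remark}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

We return to the standing assumptions and fix a condenser $(E,F;\Om)$. The lower
bounds rest on the following coarea inequality. For the lower Minkowski content, an
inequality of this type is proved in \cite{ADG}.

\begin{lemma}\label{lem:coarea}
Let $u\in\liploc(\Om)$ and $U_t:=\{x\in\Om:u(x)\ge t\}$. For every Borel function
$0\le\rho\in L^q(\Om)$, we have the following bound for the upper integral:
\[
\int_\R^*\overline{\mathcal A}_\rho(U_t)\,dt\le\int_\Om\rho\Lip u\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $L_s(x)$ be the supremum of $|u(y)-u(x)|/d(x,y)$ over the points $y\in\Om$ with
$0<d(x,y)<s$. This is a Borel function, and it decreases to $\Lip u$ as $s\to0$.
Fix $x_0\in X$. The sets $V_n:=\{x\in\Om\cap B(x_0,n):L_{1/n}(x)\le n\}$ increase,
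and every compact subset of $\Om$ is contained in one of them.

Fix $n$, $0<s<1/n$, and $\eps>0$. Split $V_n$ into the finitely many sets
$D_i:=V_n\cap\{(i-1)\eps\le L_s<i\eps\}$, and let $\nu_i$ be the image under $u$ of
the finite measure $\rho\mu|_{D_i}$. If $r<s$ and $x\in D_i\cap S_r(U_t)$, then
$t-i\eps r\le u(x)<t$. By Lebesgue's theorem on the differentiation of monotone
functions, for a.e.\ $t$ we have
\[
\limsup_{r\to0^+}\int_{V_n}\rho\,dm_{U_t,r}
\le\lim_{r\to0^+}\sum_i\frac{\nu_i([t-i\eps r,t))}r=\sum_ii\eps\,\nu_i'(t),
\]
where $\nu_i'$ is the density of the absolutely continuous part of $\nu_i$. The
integral of the right-hand side over $\R$ is at most
$\int_{V_n}\rho(L_s+\eps)\,d\mu$. Let $\eps\to0$ and $s\to0$. Then let
$n\to\infty$, using monotone convergence for upper integrals.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $0\le\rho\in L^q(\Om)$ be a Borel function. Assume either that
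$\overline{\mathcal A}_\rho(U)\ge1$ for all $U\in\mathcal S$, or that $X$ is proper
and $\rho$ is admissible for $\mathcal M$. Then
$\Vert\rho\Vert_q\ge\Mod_p(\Gamma)^{-1/p}$.
\end{proposition}

\begin{proof}
We may assume that $\Mod_p(\Gamma)<\infty$. Take $u$ from
Lemma \ref{lem:potential}. Then $U_t\in\mathcal S$ for $0<t<1$. If
$\overline{\mathcal A}_\rho(U_t)\ge1$ for a.e.\ $t\in(0,1)$, then
Lemma \ref{lem:coarea} and H\"older's inequality give
\[
1\le\Vert\rho\Vert_q\big(\Mod_p(\Gamma)^{\frac1p}+3\eps\big),
\]
and we let $\eps\to0$. This settles the first case.

In the second case we may assume that $\rho$ is lower semicontinuous, by the
Vitali--Carath\'eodory theorem. Apply Lemma \ref{lem:coarea} to the characteristic
functions of a sequence of compact sets whose interiors exhaust $\Om$. We find that
for a.e.\ $t$, $\limsup_{r\to0}m_{U_t,r}(K)<\infty$ for all compact $K\subset\Om$.
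For such $t\in(0,1)$, weak* compactness shows that $U_t$ has a Minkowski measure
$\sigma_t$. If $\phi\in C_c(\Om)$ and $0\le\phi\le\rho$, then
$\int\phi\,d\sigma_t\le\overline{\mathcal A}_\rho(U_t)$. Taking the supremum over
$\phi$, we get $1\le\int\rho\,d\sigma_t\le\overline{\mathcal A}_\rho(U_t)$, and we
conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Proposition \ref{prop:lower} gives
$\MMod_q(\mathcal S)^{1/q}\ge\Mod_p(\Gamma)^{-1/p}$. For the reverse inequality,
let $0<m<\Mod_p(\Gamma)^{1/p}$ and take $K$ and $h$ from Lemma \ref{lem:dual}. Let
$U\in\mathcal S$. As $F\cap K$ is compact, $\dist(F\cap K,U)>0$. If $r$ is smaller
than this distance, every rectifiable curve in $\Gamma_K$ has length at least $r$
in $S_r(U)$. So $r^{-1}\chi_{K\cap S_r(U)}$ is admissible for $\Gamma_K$, and
therefore $\int_Kh\,dm_{U,r}\ge1$. Thus $\mathcal A_h(U)\ge1$, and
$\MMod_q(\mathcal S)^{1/q}\le1/m$. Let $m\to\Mod_p(\Gamma)^{1/p}$.
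\end{proof}

The proof shows that Theorem \ref{thm:C} remains true with
$\overline{\mathcal A}_\rho$ in place of $\mathcal A_\rho$.

For Theorem \ref{thm:B} we would like to pass to the limit in the inequality
$\int h\,dm_{U,r}\ge1$. This cannot be done directly, since $h$ is only in $L^q$,
and the shell may have thin parts on which $h$ is large. We will keep the shell
only near a regular part of the boundary of $U$, and use a discrete convolution
elsewhere.

\begin{proposition}\label{prop:Minkowski upper}
If $X$ is a PI space, then $\Mod_q(\mathcal M)^{1/q}\le\Mod_p(\Gamma)^{-1/p}$.
\end{proposition}

\begin{proof}
Let $0<m<\Mod_p(\Gamma)^{1/p}$, and take $K$ and $h$ from Lemma \ref{lem:dual}. It
is enough to show that $h$ is weakly admissible for $\mathcal M$. Choose $V$ with
$K\subset V\Subset\Om$, and nonnegative functions $h_j\in C_c(V)$ with
$\sum_j\Vert h-h_j\Vert_q<\infty$. Then
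\[
H:=h+\sum_j\big(|h-h_j|+M(h-h_j)\big)\in L^q(X).
\]
So it suffices to prove that $\int h\,d\sigma\ge1$ for each $\sigma\in\mathcal M$
with $\int H\,d\sigma<\infty$. Fix such a measure, say the weak* limit of
$m_{U,r_k}$ with $U\in\mathcal S$. Then $\int h\,d\sigma<\infty$ and
\begin{equation}\label{eq:Fuglede}
\int\big(|h-h_j|+M(h-h_j)\big)\,d\sigma\to0\qquad\text{as }j\to\infty.
\end{equation}

\emph{Step 1: the regular part of the boundary.}
The Lipschitz functions $f_k:=(1-\dist(\cdot,U)/r_k)_+$ converge to $\chi_U$
pointwise in $\Om$, and $r_k^{-1}\chi_{S_{r_k}(U)}$ is an upper gradient of $f_k$
in $\Om$. Hence for every $W\Subset\Om$,
\[
P(U,W)\le\liminf_{k\to\infty}m_{U,r_k}(W)\le\sigma(\overline W).
\]
It follows that $P:=P(U,\cdot)$ is a Radon measure on $\Om$ with $P\le\sigma$. Let
$\eps>0$. By Theorem \ref{thm:PI facts}(c) there are a compact set $Z\subset V$ and
numbers $c,r_0>0$ such that
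\begin{equation}\label{eq:Z}
\int_{\Om\setminus Z}h\,dP<\eps,\qquad
P(B(z,r))\ge c\,\frac{\mu(B(z,r))}r\quad\text{for }z\in Z,\ 0<r<r_0.
\end{equation}

\emph{Step 2: an admissible function for the curves.}
Fix $N\ge\tau$, with $\tau$ from Lemma \ref{lem:convolution}. Let $k$ be large, and
write $r:=r_k$, $f:=f_k$ and $S:=S_r(U)$. Let $v:=(\chi_U)_r$ be the discrete
convolution in $V$, and put
\[
\eta:=\min\Big\{1,\Big(2-\frac{\dist(\cdot,Z)}{Nr}\Big)_+\Big\},\qquad
w:=\eta f+(1-\eta)v.
\]
The compact set $E\cap K$ lies in $\inte U$, and the compact set $F\cap K$ has
positive distance from $U$. So for large $k$, the functions $f$, $v$ and $w$ all
equal $1$ in $E\cap K$ and $0$ in $F\cap K$. Differentiating along curves, we see
that
\[
g_k:=\frac\eta r\chi_S+(1-\eta)\Lip v+\frac{|f-v|}{Nr}\chi_{\{\eta>0\}}
\]
is an upper gradient of $w$ in $V$. It is bounded on $K$ and admissible for
$\Gamma_K$. By Lemma \ref{lem:dual}, for every $j$ we have
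\begin{equation}\label{eq:split}
1\le\int_Vhg_k\,d\mu\le\int_Vh_jg_k\,d\mu+\int_V|h-h_j|g_k\,d\mu.
\end{equation}

\emph{Step 3: the last term of \eqref{eq:split}.}
Here $C'$ denotes constants that may depend also on $N$ and $c$, but not on $j$ or
$k$. If $x\in V$ and $\eta(x)>0$, there is $z\in Z$ with
$B(z,r)\subset B(x,3Nr)\subset B(z,5Nr)$. By \eqref{eq:Z} and doubling, this gives
$1/r\le C'T_{3Nr}P(x)$. By Lemma \ref{lem:convolution}(b), also
$\Lip v\le C'T_{3Nr}P$ in $V$. As $|f-v|\le1$, we conclude that
$g_k\le C'T_{3Nr}P$ in $V$. Now \eqref{eq:Fubini} gives
\begin{equation}\label{eq:error}
\int_V|h-h_j|g_k\,d\mu\le C'\int M(h-h_j)\,dP\le C'\int M(h-h_j)\,d\sigma.
\end{equation}

\emph{Step 4: the main term of \eqref{eq:split}.}
We fix $j$, let $k\to\infty$, and consider the three terms of $g_k$ in turn. The
first contributes at most $\int h_j\,dm_{U,r}$, which tends to $\int h_j\,d\sigma$.

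If $\eta(x)<1$, then $B(x,\tau r)$ does not meet $Z$. Therefore
$(1-\eta)\Lip v\le CT_{\tau r}(P|_{\Om\setminus Z})$ in $V$. By \eqref{eq:Fubini}
and the uniform continuity of $h_j$,
\[
\limsup_{k\to\infty}\int_Vh_j(1-\eta)\Lip v\,d\mu\le C\int_{\Om\setminus Z}h_j\,dP.
\]
For the third term, note that $|f-v|\le\chi_S+|\chi_U-v|$. By
Lemma \ref{lem:convolution}(c),
\[
\limsup_{k\to\infty}\int_Vh_j\frac{|f-v|}{Nr}\,d\mu
\le\frac1N\int h_j\,d\sigma+\frac CN\int h_j\,dP\le\frac CN\int h_j\,d\sigma.
\]

Combining these estimates with \eqref{eq:split} and \eqref{eq:error}, we obtain
\[
1\le\Big(1+\frac CN\Big)\int h_j\,d\sigma+C\int_{\Om\setminus Z}h_j\,dP
+C'\int M(h-h_j)\,d\sigma.
\]
Let $j\to\infty$. By \eqref{eq:Fuglede}, \eqref{eq:Z} and the inequality
$P\le\sigma$, we get
\[
1\le\Big(1+\frac CN\Big)\int h\,d\sigma+C\eps.
\]
The constant $C'$ no longer appears, so we can let $N\to\infty$ and $\eps\to0$.
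This gives $\int h\,d\sigma\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A PI space is proper, so the theorem follows from Propositions \ref{prop:lower}
and \ref{prop:Minkowski upper}.
\end{proof}

\begin{remark}\label{rem:PI needed}
Let $0<\alpha<p-1$, and equip $\Om=X=\R$ with $d\mu=|x|^\alpha\,dx$. This measure
is doubling and supports an $s$-Poincar\'e inequality for every $s>1+\alpha$. For
$E=\{-1\}$ and $F=\{1\}$ we have $\Mod_p(\Gamma)>0$. But both the perimeter and the
Minkowski measure of $U=(-\infty,0]$ vanish, so no function is admissible for
$\mathcal L^*$ or for $\mathcal M$. Thus the $1$-Poincar\'e inequality in
Theorems \ref{thm:A} and \ref{thm:B} cannot be weakened to a $(1+\eps)$-Poincar\'e
inequality. An Ahlfors regular example of the same phenomenon is given in
\cite[Section 6]{LR}. Theorem \ref{thm:C} is not affected, since the function
$h=|x|^{-\alpha}\chi_{[-1,1]}\in L^q(\mu)$ satisfies $\mathcal A_h(U)=1$.
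\end{remark}

\begin{remark}
In \cite{JL,LR}, duality is applied to characterize quasiconformal mappings. The
passage between curves and surfaces in those arguments can now be made without
changing the dilatation. Indeed, let $f\colon X\to Y$ be a homeomorphism between
two spaces satisfying the standing assumptions. For every condenser, $f$ maps
$\Gamma$ and $\mathcal S$ onto the corresponding families of the image condenser.
By Theorem \ref{thm:C}, for every $0<K<\infty$,
\[
\Mod_p(\Gamma)\le K\Mod_p(f\Gamma)\quad\text{if and only if}\quad
\MMod_q(f\mathcal S)\le K^{q-1}\MMod_q(\mathcal S).
\]
\end{remark}

\end{document}
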